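\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cTr}{\mathcal{T}r}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Quandle varieties, vector fields and groups of transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takahashi proved that, in characteristic $0$, the transvections of a normal
quandle variety with an open orbit form a connected algebraic group $G$, and
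that every orbit is a quandle of the form $(G/H,\rhd_\varphi)$.

We give a short proof, which needs neither normality nor an open orbit.
The derivatives of the point symmetries span a finite dimensional space of
vector fields, and its dimension bounds the dimension of the orbit of every
finite tuple of smooth points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric spaces and quandles}

The point symmetries of a symmetric space satisfy $s_a(a)=a$ and
$s_as_bs_a^{-1}=s_{s_a(b)}$. Loos \cite{Loos} founded the theory on these
identities together with $s_a^2=1$, and the theory of regular $s$-manifolds
\cite{Kowalski} allows symmetries that are not involutions. In both theories
the products $s_as_b^{-1}$ generate a Lie group, through which the space is
described in terms of a homogeneous space $G/H$ and an automorphism $\varphi$
of $G$.

A set with bijections $s_a$ satisfying the first two identities is a quandle.
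Joyce \cite{Joyce} and Matveev \cite{Matveev} came to this notion from knot
theory, and Joyce described homogeneous quandles as coset spaces of abstract
groups. When the quandle has a geometric structure, the difficulty is to show
that the group has one too. This was done for varieties by Takahashi
\cite{T16}. For connected transitive smooth quandles it is attributed in
\cite{T21} to a preprint of Ishikawa, which we have not seen.

\subsection{Algebraic groups of automorphisms}

An irreducible family of automorphisms of a variety, containing the identity,
need not generate an algebraic group. By a theorem of Ramanujam
\cite{Ramanujam}, it does so if the group generated is finite dimensional.
This is equivalent to a uniform bound on the dimensions of the orbits of
tuples of points; see \cite[Proposition 3.1]{CKRS1}.

Algebraicity is known for commuting families on affine varieties \cite{CRX},
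and for families generating solvable groups on quasi-affine varieties
\cite{CKRS2}. Closest in spirit to our argument is a theorem of Kraft and
Zaidenberg \cite[Theorem A]{KZ}: connected algebraic groups of automorphisms
of an affine variety generate an algebraic group exactly when their vector
fields generate a finite dimensional Lie algebra.

\subsection{Quandle varieties}

Let $Q$ be an irreducible variety over an algebraically closed field of
characteristic $0$, with an algebraic quandle structure. Write $\Inn(Q)$ for
the group generated by the $s_a$, and $\Tr(Q)$ for the group of transvections,
which is generated by the $s_as_b^{-1}$.

\begin{theorem}[See Theorem \ref{thm_main}]
(1) The group $G=\Tr(Q)$ is a connected algebraic group acting algebraically
on $Q$. It represents the functor of families of transvections, and it is
affine when $Q$ is quasi-affine.

(2) Passing to an open subquandle changes neither $\Tr$ nor $\Inn$. An open
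$\Inn(Q)$-orbit is a $\rhd$-connected quandle.

(3) The orbit $\Inn(Q)q$ is isomorphic, as a quandle variety, to
$(G/G_q,\rhd_{\varphi_q})$, where $\varphi_q$ is conjugation by $s_q$. These
isomorphisms respect the actions of the orbits on one another.
\end{theorem}

For $Q$ normal with an open orbit $O$, and with $O$ as the subquandle in (2),
this is Takahashi's main theorem \cite[Theorem 4.1]{T16}. The general form of
(2) is stated as a hope in \cite[\S3]{T16}.

Takahashi realizes $\Tr(Q)$ as a free orbit in a bundle of tuples of tangent
vectors over a power of $O$. He proves freeness by constructing an invariant
local frame and passing to a formal neighborhood, and this needs the open
orbit. He proves regularity of the action by studying completed local rings of
its graph, and this needs normality.

We keep his idea of a free orbit, but find one directly in a power of $Q$.
The construction of the bundle and the rigidity argument are replaced by one
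observation: since the set of generators is stable under conjugation,
differentiating a long word produces the same vector fields as differentiating
a single generator. These fields span a finite dimensional space, and so the
orbits of tuples have bounded dimension (Proposition \ref{prop_bound}).
Vector fields obtained by differentiating symmetries already occur in
\cite{Loos} and \cite{T16}; our contribution is this use of them.

Given the bound, one could quote Ramanujam's theorem. We do not, because in
our situation a direct argument takes only a few paragraphs. In it, the orbit
lemma is the classical one (compare \cite[I.2.2]{Borel},
\cite[Lemma 2]{Ramanujam} and \cite[Proposition 3.5]{T16}), the idea of
distinguishing automorphisms by a finite tuple is Ramanujam's
\cite[Lemma 1]{Ramanujam}, and the final coset computation is that of
\cite[\S7]{Joyce} and \cite{T16}. All of these are proved below. We assume
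only textbook facts, listed at the start of \S3.

Notation is fixed in \S2, the bound is proved in \S3, and the theorem in \S4.
In \S5, which is not needed for the proof, we identify the Lie algebra of
$\Tr(Q)$ and comment on positive characteristic.

\section{Quandles}

\begin{definition}
A \emph{quandle} is a nonempty set $Q$ with an operation $a\rhd y=s_a(y)$
such that each $s_a$ is bijective, $s_a(a)=a$, and $s_as_b=s_{a\rhd b}s_a$.
Put $a\rhd^{-1}y=s_a^{-1}(y)$ and
\begin{align*}
\Inn(Q)&=\langle s_a\mid a\in Q\rangle,\\
\Tr(Q)&=\{s_{b_1}^{-1}\cdots s_{b_n}^{-1}s_{a_n}\cdots s_{a_1}
\mid n\geq0,\ a_i,b_i\in Q\}.
\end{align*}
We call $Q$ \emph{$\rhd$-connected} if it is a single $\Inn(Q)$-orbit.
A \emph{subquandle} is a nonempty subset closed under $\rhd$ and $\rhd^{-1}$.
\end{definition}

\begin{example}
Let $\varphi$ be an automorphism of a group $G$, and $H$ a subgroup of its
fixed group $G^\varphi$. Then $G/H$ is a quandle under
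$gH\rhd_\varphi hH=g\varphi(g^{-1}h)H$.
\end{example}

The last axiom gives $gs_ag^{-1}=s_{ga}$ for all $g\in\Inn(Q)$. We let
$\Inn(Q)$ act diagonally on all powers of $Q$. Put $P=Q\times Q$, and
$t_p=s_as_b^{-1}$ for $p=(a,b)\in P$. Then
\begin{equation}\label{eq_conj}
gt_pg^{-1}=t_{gp}\qquad(g\in\Inn(Q),\ p\in P).
\end{equation}
For $\bp=(p_1,\dots,p_n)\in P^n$ put $w_{\bp}=t_{p_1}\cdots t_{p_n}$, and let
$\Sigma_n=\{w_{\bp}\mid\bp\in P^n\}$. The sets
$\{1\}=\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ are stable under inversion
and under conjugation by $\Inn(Q)$.

\begin{lemma}\label{lem_words}
The set $\Tr(Q)$ equals $\bigcup_n\Sigma_n$ and is a normal subgroup of
$\Inn(Q)$. For $q,r\in Q$ we have
\[
s_q\Tr(Q)s_r^{-1}=\Tr(Q),\qquad
\Inn(Q)=\Tr(Q)\langle s_q\rangle,\qquad
\Inn(Q)q=\Tr(Q)q.
\]
\end{lemma}

\begin{proof}
The union $G=\bigcup_n\Sigma_n$ is a normal subgroup modulo which all the
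$s_a$ are equal. This gives $\Tr(Q)\subseteq G$ and, as $s_q$ fixes $q$, the
three formulas with $G$ in place of $\Tr(Q)$. Conversely, the relation
$s_as_b^{-1}=s_b^{-1}s_{b\rhd a}$ moves all inverse letters in $w_{\bp}$ to
the left, so $G\subseteq\Tr(Q)$.
\end{proof}

\section{Quandle varieties and orbits of tuples}

From now on $k$ is algebraically closed of characteristic $0$. Varieties are
irreducible, reduced and separated, and points are $k$-points. Besides
Chevalley's theorem on constructible images, we use the following facts.

\begin{itemize}
\item[(A)] For varieties $X$ and $Y$ one has
$\cO(X\times Y)=\cO(X)\otimes_k\cO(Y)$.

\item[(B)] A dominant morphism of varieties is smooth on some nonempty open
subset of its source \cite[III, Lemma 10.5]{Hartshorne}. Smooth morphisms are
open.

\item[(C)] Let $\pi\colon X\to Y$ be a smooth surjective morphism of
varieties, and $f$ a map of sets from $Y$ to a variety $Z$. If $f\circ\pi$ is
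a morphism, then so is $f$.

\item[(D)] An injective homomorphism of algebraic groups is an isomorphism
onto a closed subgroup. An orbit $Gy$ of an algebraic group action is locally
closed, and $G/G_y\to Gy$ is an isomorphism. (See \cite{Milne}; kernels and
stabilizers are reduced in characteristic $0$.)
\end{itemize}

Fact (C) is a case of faithfully flat descent
\cite[VIII, Th\'eor\`eme 5.2]{SGA1}, which says that a morphism $X\to Z$
factors through $\pi$ if its two pullbacks to $X\times_YX$ are equal. For
$f\circ\pi$ they agree on points, and this suffices because $X\times_YX$ is
smooth over $X$, hence reduced.

\begin{definition}[\cite{T16}]
A \emph{quandle variety} is a variety $Q$ with a quandle structure for which
$\rhd$ and $\rhd^{-1}$ are morphisms $Q\times Q\to Q$.
\end{definition}

Fix a quandle variety $Q$ and put $G=\Tr(Q)$. The maps
$(\bp,y)\mapsto w_{\bp}^{\pm1}y$ are morphisms $P^n\times Q\to Q$. Let $M$ be
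the smooth locus of $Q$ and put $P_0=M\times M$. These are dense open subsets
of $Q$ and $P$, and $\Inn(Q)$ acts on them by automorphisms of varieties.

\begin{proposition}\label{prop_bound}
There is an integer $d$ such that $\dim\overline{\Sigma_n\bx}\leq d$ for all
$n$, all $m$ and all $\bx\in M^m$.
\end{proposition}

\begin{proof}
For $p\in P_0$, $v\in T_pP_0$ and $y\in M$, let $\xi_v(y)\in T_yM$ be the
derivative of
\[
P_0\to M;\quad p'\mapsto t_{p'}t_p^{-1}y
\]
at $p'=p$ in the direction $v$. The map $(v,y)\mapsto\xi_v(y)$ is a morphism
$TP_0\times M\to TM$, being a partial derivative of the morphism
$(p',p,y)\mapsto t_{p'}t_p^{-1}y$. Let $L$ be the $k$-linear span of all the
vector fields $\xi_v$, $v\in TP_0$.

The space $L$ is finite dimensional. Indeed, trivialize $TM$ over a nonempty
open set $B\subseteq M$. Each coordinate of $\xi_v(y)$ is a regular function
on $TP_0\times B$, so by (A) it is a finite sum $\sum_ja_j(v)b_j(y)$. Thus the
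restrictions $\xi_v|_B$ lie in one finite dimensional space, and a vector
field on $M$ is determined by its restriction to $B$. Put $d=\dim L$.

Now let $\bx=(x_1,\dots,x_m)\in M^m$, and consider the morphism
\[
e\colon P_0^n\to M^m;\quad\bp\mapsto w_{\bp}\bx.
\]
Fix $\bp\in P_0^n$ and an index $i$, and put $h=t_{p_1}\cdots t_{p_{i-1}}$.
If $\bp'$ is obtained from $\bp$ by replacing $p_i$ with $p'$, then
\eqref{eq_conj} gives
\[
w_{\bp'}=h\,t_{p'}t_{p_i}^{-1}\,h^{-1}w_{\bp}
=t_{hp'}\,t_{hp_i}^{-1}\,w_{\bp}.
\]
Apply this to $\bx$ and differentiate at $p'=p_i$. We find that $T_{\bp}e$
sends a vector $v$ in the $i$-th summand $T_{p_i}P_0$ to
\[
\bigl(\xi_{h_*v}(w_{\bp}x_1),\dots,\xi_{h_*v}(w_{\bp}x_m)\bigr),
\]
where $h_*v\in T_{hp_i}P_0$ is the image of $v$ under $h$. The same element
of $L$ appears in all $m$ entries. Hence the image of $T_{\bp}e$ lies in the
image of the linear map $\xi\mapsto(\xi(w_{\bp}x_j))_{j}$ defined on $L$, and
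$T_{\bp}e$ has rank at most $d$ for every $\bp$. Since $e(P_0^n)$ is dense in
$\overline{\Sigma_n\bx}$, (B) gives the bound.
\end{proof}

Put $N=2d$. It is essential in what follows that $N$ does not depend on $m$.

\begin{lemma}\label{lem_orbit}
For every $\bx\in M^m$, the orbit $G\bx$ is an irreducible locally closed
subset of $M^m$, and $G\bx=\Sigma_N\bx$.
\end{lemma}

\begin{proof}
The closures $Z_n$ of $\Sigma_n\bx$ in $M^m$ are irreducible, increase with
$n$, and have dimension at most $d$. So $Z_n=Z_{n+1}$ for some $n\leq d$. Then
$\Sigma_1Z_n\subseteq Z_{n+1}=Z_n$, so $Z_n$ is $G$-stable. By Chevalley's
theorem $\Sigma_n\bx$ contains a nonempty open subset $\Omega$ of $Z_n$, and
therefore $G\bx=\bigcup_{g\in G}g\Omega$ is open in $Z_n$.

For $g\in G$, the set $\Sigma_ng\bx=g\Sigma_n\bx$ contains $g\Omega$, so it
meets $\Omega\subseteq\Sigma_n\bx$. Hence
$g\bx\in\Sigma_{2n}\bx\subseteq\Sigma_N\bx$.
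\end{proof}

\section{Main Theorem}

As in \cite{T16}, let $\cTr(Q)$ be the contravariant functor which assigns to
a variety $S$ the group
\[
\cTr(Q)(S)=\{f\in\Aut_S(S\times Q)\mid f_s\in\Tr(Q)\text{ for all }s\in S(k)\}.
\]

\begin{theorem}\label{thm_main}
Let $Q$ be any quandle variety over $k$, and put $G=\Tr(Q)$.

(1) There is a structure of connected algebraic group on $G$ for which
$\alpha\colon(g,y)\mapsto(g,gy)$ is an automorphism of the variety $G\times Q$
and $\cTr(Q)$ is represented by $(G,\alpha)$. This group is affine when $Q$ is
quasi-affine.

(2) Every open subquandle $U$ is $\Inn(Q)$-stable, and restriction gives
isomorphisms $\Tr(Q)\cong\Tr(U)$ and $\Inn(Q)\cong\Inn(U)$. This applies in
particular to an open $\Inn(Q)$-orbit $O$, and such an orbit is
$\rhd$-connected.

(3) For $q,r\in Q$, the map $\psi_{q,r}(g)=s_qgs_r^{-1}$ is an automorphism of
the variety $G$, and $\varphi_q=\psi_{q,q}$ is an automorphism of the
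algebraic group $G$ with $G_q\subseteq G^{\varphi_q}$. The map
\[
\pi_q\colon(G/G_q,\rhd_{\varphi_q})\to\Inn(Q)q;\quad gG_q\mapsto gq
\]
is an isomorphism of quandle varieties. Under $\pi_q$ and $\pi_r$, the action
of $\Inn(Q)q$ on $\Inn(Q)r$ by $\rhd$ becomes
\[
G/G_q\times G/G_r\to G/G_r;\quad
(gG_q,hG_r)\mapsto g\psi_{q,r}(g^{-1}h)G_r.
\]
\end{theorem}

We obtain the variety structure of $G$ from a free orbit, and then check that
the action on $Q$ is regular. These are the next two propositions.

\begin{proposition}\label{prop_free}
For some $m$, there is a point $\bx\in M^m$ with trivial stabilizer in $G$.
\end{proposition}

Fix such an $\bx$, and make $G$ a variety through the bijection $G\to G\bx$,
using Lemma \ref{lem_orbit}. Since varieties are reduced, we have the
following criterion.
\begin{itemize}
\item[($*$)] A map $\gamma$ from a variety $S$ to $G$ is a morphism if and
only if $s\mapsto\gamma(s)\bx$ is a morphism $S\to Q^m$.
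\end{itemize}
In particular, left translations are automorphisms of the variety $G$, and
\[
w\colon P^N\to G;\quad\bp\mapsto w_{\bp}
\]
is a morphism. It is surjective by Lemma \ref{lem_orbit}.

\begin{proposition}\label{prop_regular}
The maps $(g,y)\mapsto gy$ and $(g,y)\mapsto g^{-1}y$ are morphisms
$G\times Q\to Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main} from the propositions]
(1) By Proposition \ref{prop_regular}, $\alpha$ is an automorphism, and
$(g,h)\mapsto g(h\bx)$ and $g\mapsto g^{-1}\bx$ are morphisms. So $G$ is an
algebraic group by ($*$), and it is connected because $G\bx$ is irreducible.

Pulling back $\alpha$ along a morphism $S\to G$ gives an element of
$\cTr(Q)(S)$. Conversely, for $f\in\cTr(Q)(S)$ the map $s\mapsto f_s$ is a
morphism $S\to G$ by ($*$). These constructions are mutually inverse, so
$(G,\alpha)$ represents $\cTr(Q)$.

If $Q$ is quasi-affine, choose finitely many regular functions $u_i$ that
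separate its points. By (A), applied to the functions $u_i(g^{-1}y)$ on
$G\times Q$, their translates span a finite dimensional rational
representation of $G$. It is faithful, since an element fixing every $u_i$
fixes every point. So $G$ is affine by (D).

(2) The set $D=w((U\times U)^N)$ is dense and constructible in $G$. For any
$g\in G$ the set $gD$ therefore meets $D$, so $G=DD^{-1}$. Thus $G$ is
generated by the $t_p$ with $p\in U\times U$. By Lemma \ref{lem_words},
$\Inn(Q)$ is then generated by the $s_a$ with $a\in U$. Hence both groups
preserve $U$, and restriction maps them onto $\Tr(U)$ and $\Inn(U)$
respectively. Restriction is injective because $U$ is dense.

An open orbit $O$ is stable under all $s_a^{\pm1}$, so it is an open
subquandle. As $\Inn(Q)$ is transitive on $O$, so is $\Inn(O)$.

(3) By Lemma \ref{lem_words}, $\psi_{q,r}$ is a bijection of $G$. Both it and
its inverse $g\mapsto s_q^{-1}gs_r$ are morphisms, by ($*$) and Proposition
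\ref{prop_regular}, and $\varphi_q$ is a group homomorphism. If $gq=q$, then
$gs_qg^{-1}=s_q$, so $G_q\subseteq G^{\varphi_q}$. Since $\Inn(Q)q=Gq$, the
map $\pi_q$ is an isomorphism of varieties by (D). Finally, for $g,h\in G$,
\[
g\psi_{q,r}(g^{-1}h)\,r=gs_qg^{-1}\,h\,s_r^{-1}r=s_{gq}(hr)=gq\rhd hr.
\]
So the operation on cosets is well defined and corresponds to $\rhd$. The case
$r=q$ shows that $\pi_q$ is an isomorphism of quandles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_free}]
To each finite tuple $\bx$ of points of $M$ attach the closed subset
\[
F(\bx)=\{\bp\in P^N\mid w_{\bp}\bx=\bx\}
\]
of the noetherian space $P^N$. Choose $\bx$, among tuples of all lengths, with
$F(\bx)$ minimal. Then $F(\bx,y)=F(\bx)$ for every $y\in M$.

Suppose that $g\in G$ fixes $\bx$, and let $y\in M$. Lemma \ref{lem_orbit},
applied to the tuple $(\bx,y)$, gives $\bp\in P^N$ with
$w_{\bp}(\bx,y)=(\bx,gy)$. Then $\bp\in F(\bx)=F(\bx,y)$, so $gy=y$. Thus $g$
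is the identity on $M$, and hence on $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_regular}]
By (B), $w$ is smooth on a nonempty open set $V\subseteq P^N$, and $W=w(V)$ is
open in $G$. The composites of our two maps with the smooth surjection
$w\times\mathrm{id}\colon V\times Q\to W\times Q$ are the morphisms
$(\bp,y)\mapsto w_{\bp}^{\pm1}y$. By (C), both maps are morphisms on
$W\times Q$. For fixed $h\in G$, the formulas $(hg)y=h(gy)$ and
$(hg)^{-1}y=g^{-1}(h^{-1}y)$ now show that they are morphisms on $hW\times Q$.
These open sets cover $G\times Q$.
\end{proof}

\section{Questions related to the vector fields}

The proof never used the bracket of vector fields. It follows afterwards that
the space $L$ from the proof of Proposition \ref{prop_bound} is a Lie algebra,
and that the bound $d=\dim L$ is sharp.

\begin{corollary}
The action of $G=\Tr(Q)$ on $M$ identifies the vector space $\mathrm{Lie}(G)$
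with $L$. Every transvection is a product of $2\dim G$ elements of the form
$s_as_b^{-1}$.
\end{corollary}

\begin{proof}
The action gives a linear map from $\mathrm{Lie}(G)$ to the vector fields on
$M$. Its image contains $L$, because $p'\mapsto t_{p'}t_p^{-1}$ is a morphism
$P_0\to G$ sending $p$ to $1$. Since $\dim G=\dim G\bx\leq\dim L$, it is an
isomorphism onto $L$. Hence $d=\dim G$, and we have seen that
$G=\Sigma_{2d}$.
\end{proof}

\begin{example}
For $n\geq1$, let $Q=\mathbb{A}^2$ with
\[
(a,b)\rhd(y,z)=(y,\,z+(y-a)^n),
\]
a case of \cite[Example 2.5]{T16}. There is no open orbit. The space $L$ is
spanned by the fields $(y-a)^{n-1}\partial_z$ for $a\in k$, so it has
dimension $n$, and $\Tr(Q)$ is the group of all maps
$(y,z)\mapsto(y,z+f(y))$ with $f$ a polynomial of degree less than $n$. Thus
$\dim\Tr(Q)$ is not bounded in terms of $\dim Q$.
\end{example}

Over an algebraically closed field of characteristic $\ell>0$, the same
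formula with $n=\ell$ gives $L=0$, although $\Tr(Q)$ consists of all
translations $(y,z)\mapsto(y,z+c)$. First derivatives therefore do not control
the group there, and our method leaves the following question open.

\begin{problem}
For a quandle variety $Q$ in positive characteristic, is $\Tr(Q)$ always an
algebraic group acting algebraically on $Q$?
\end{problem}

\end{document}
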